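# Handleslides are straight lines: a short proof of the invariance of sutured Floer homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Juhász's theorem that sutured Floer homology, over $\mathbb Z$ and in each $\mathrm{Spin}^c$ structure, does not depend on the Heegaard diagram. We show that Floer homology is preserved by any isotopy through tori that consist of critical points of strictly plurisubharmonic functions. In logarithmic coordinates on the symmetric square of a pair of pants, the tori before and after a handleslide are graphs, and linear interpolation between them is such an isotopy. The only Floer theory used is the basic theorem for a pair of closed exact Lagrangians.

## 1. Introduction

### The theorem

Let $(M,\gamma)$ be a balanced sutured manifold. Thus $M$ is a compact oriented 3-manifold without closed components, $\partial M=R_-\cup\gamma\cup R_+$, the annuli $\gamma$ meet every component of $\partial M$, and $\chi(R_-)=\chi(R_+)$. We recall the definitions of [J].

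A *diagram* $H=(\Sigma,\alpha,\beta)$ is a compact oriented surface without closed components, with two systems of $d$ disjoint circles in its interior $S$. Each system is linearly independent in $H_1(\Sigma;\mathbb Q)$. It is a diagram *of* $(M,\gamma)$ if $M$ is identified with $\Sigma\times[0,1]$ with 2-handles attached along $\alpha\times0$ and $\beta\times1$, and $\gamma=\partial\Sigma\times[0,1]$.

An *interior region* is a component of $\Sigma\setminus(\alpha\cup\beta)$ that misses $\partial\Sigma$. A *periodic domain* is an integer combination of interior regions whose boundary is a combination of whole curves. The diagram is *admissible* if $\alpha\pitchfork\beta$ and every nonzero periodic domain has coefficients of both signs.

Choose a complex structure $j$ and an area form $\eta$ on $\Sigma$, and a point $z_i$ in each interior region. The complex manifold $(X,J)=\mathrm{Sym}^d(S,j)$ contains the tori $T_\alpha=\prod\alpha_i$ and $T_\beta=\prod\beta_i$, the diagonal $\Delta$, and the hypersurfaces $V_z=z+\mathrm{Sym}^{d-1}(S)$. As in [OS], a *perturbation* is a path $J_s$ of almost complex structures on $X$ such that:

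- $J_s=J$ outside a compact subset of $X\setminus(\Delta\cup\bigcup V_{z_i})$;
- $J_s$ is tamed off $\Delta$ by the product form $\eta^{\times d}$;
- all $J_s$-holomorphic strips between $T_\alpha$ and $T_\beta$ are regular.

The complex $CF(H)$ is freely generated by $T_\alpha\cap T_\beta$, and its differential counts strips of index one. Its homology is $SFH(H)$.

Let $v$ be a gradient-like field for the handle decomposition given by $H$. It is unique up to deformation. A generator $\mathbf x$ selects $d$ flow lines joining the zeros of index one to those of index two. Removing the zeros by altering $v$ near these lines defines $\mathfrak s(\mathbf x)\in\mathrm{Spin}^c(M,\gamma)$.

Signs are fixed by a *sign datum* $\sigma$, meaning an orientation and a spin structure on each torus. Call $\sigma$ *standard* if both spin structures are translation invariant, as in [AM].

**Theorem** (Juhász [J, Theorems 7.2 and 7.5]). *Every balanced sutured manifold $(M,\gamma)$ has an admissible diagram. For each admissible diagram, $CF(H)$ is a chain complex that splits over $\mathrm{Spin}^c(M,\gamma)$.*

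*Let $H,H'$ be admissible diagrams of $(M,\gamma)$, with arbitrary complex structures and perturbations. For each sign datum $\sigma$ on $H$ there is a sign datum $\sigma'$ on $H'$ such that*
$$SFH(H,\sigma,\mathfrak s)\cong SFH(H',\sigma',\mathfrak s)\qquad\text{for all }\mathfrak s\in\mathrm{Spin}^c(M,\gamma).$$
*If $\sigma$ is standard, then $\sigma'$ can be any standard datum.*

Some matching of signs is necessary. A genus one diagram of the punctured $S^1\times S^2$ gives $\mathbb Z^2$ or $\mathbb Z/2$, depending on the signs.

In [J] signs come from a coherent orientation system, and the theorem covers all of these. For fixed $\mathfrak s$, two systems differ, up to changing signs of generators, by a homomorphism from the group $\Pi$ of periodic domains to $\{\pm1\}$ [OS]. Taking the $\alpha$-part of the boundary identifies $\Pi$ with $\langle\alpha\rangle\cap\langle\beta\rangle\subset H_1(\Sigma;\mathbb Z)$. This is a direct summand of $\langle\alpha\rangle=H_1(T_\alpha)$, because $H_1(\Sigma)/\langle\beta\rangle$ is the first homology of a compression body and so is free. Hence every such homomorphism is realized by changing the spin structure on $T_\alpha$.

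### Earlier proofs

Juhász connects the diagrams by Heegaard moves and then refers to the invariance proof of Ozsváth and Szabó [OS]. That proof needs its own energy bounds and winding arguments to maintain admissibility. For handleslides it needs holomorphic triangles, their associativity, and model computations. Lipshitz's cylindrical proof [Li] also uses triangles. The stronger property of naturality is proved in [JTZ] over $\mathbb F_2$ and in [AM] over $\mathbb Z$. The combinatorial proofs [OSS, Z] for closed manifolds work with special diagrams or a different definition.

The most direct earlier treatment of handleslides that I know is Perutz's [P]. He replaces triangles by a Hamiltonian isotopy. To construct it, he degenerates the symmetric product in a relative Hilbert scheme and describes it as a symplectic sum of a blow-up. The construction needs a positive perturbation of the symplectic class and an area constraint. Its application to Floer homology still uses the finiteness lemmas of [OS].

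### What is new

The proof rests on two new steps.

1. **An isotopy principle** (Proposition 6). To identify two Floer groups it suffices to give smooth isotopies of the tori that satisfy an open condition, separately at each time. They need not be Lagrangian for a fixed form, and only the two end diagrams need be admissible.
2. **An explicit handleslide** (Proposition 7). The isotopy is linear interpolation between two graphs. The open condition is checked by one Hessian computation.

The same principle handles changes of perturbation, isotopies of curves and changes of complex structure. There are no triangles, degenerations, flux computations, winding arguments or special energy estimates. No result of [J] or [P] is used. I do not address naturality or the versions $HF^\pm$.

Several ingredients are borrowed, and are proved here in the form needed.

- Lemma 4 is known; see for example [HMR]. It combines the area forms of [OS] with the smoothing idea of [P].
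- The link between complex convexity and Lagrangians goes back to [DS], and is combined with Moser's argument in [CE2].
- The coordinates in Section 4 are classical; compare [LP].
- Lemma 9 uses a one-dimensional form of Hamilton's stability theorem [Ha].
- Stabilizing next to the boundary, and extracting independent subsystems of curves, follow [OS] and [J].

### Tools

Write $d^cf=-df\circ J$, and abbreviate plurisubharmonic to psh. A *potential* is a smooth strictly psh function $\Phi$, so that $dd^c\Phi$ is a Kähler form. It is *exhausting* if its sublevel sets are compact. A closed half-dimensional submanifold $L$ is *$\Phi$-exact* if $d^c\Phi|_L$ is exact.

Besides elementary topology and potential theory, we use four classical results.

**(F) Exact Floer homology** [Fl, FHS, Se, FOOO]. Let $\Psi$ be an exhausting potential on a complex manifold. Let $L,L'$ be transverse, $\Psi$-exact, oriented and spin. Consider paths $J_s$ tamed by $dd^c\Psi$ and equal to $J$ outside a compact set.

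- Regular paths exist, even ones equal to $J$ outside a given neighbourhood of $L\cap L'$.
- For a regular path, the count of index one strips is finite and defines a chain complex over $\mathbb Z$. It splits over the homotopy classes of paths from $L$ to $L'$.
- The homology is independent of $J_s$. It is unchanged by isotopies of $L$ and $L'$ through $\Psi$-exact submanifolds, with sign data and path classes carried along.
- Signs are compatible with products. Changing a spin structure by $\xi\in H^1(L;\mathbb Z/2)$ twists the complex by the local system $\xi$.

**(R) Richberg's theorem** [Ri; CE1, Chapter 3]. Let $F$ be continuous, strictly psh, and smooth near a compact set $A$. Then some potential equals $F$ on $A$ and differs from $F$ by less than $1$ everywhere.

**(D) Solvability of $\bar\partial$.** On an open Riemann surface every smooth $(0,1)$-form is $\bar\partial$ of a function [Fo, §25]. On a compact Riemann surface with boundary and no closed components, $\bar\partial$ from $H^3$-sections of a holomorphic line bundle to $H^2$-forms is onto. (Extend the bundle with large degree over a closed surface.)

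**(C) Cerf's theorem** [Ce; GS, §4.2]. Any two handle decompositions of a cobordism, with handles in order of index, are related by isotopies, handle slides, and births and deaths of standard cancelling pairs.

## 2. Potentials on the symmetric product

For a continuous function $f$ on $S$, define $\hat f(z_1+\dots+z_d)=\sum f(z_i)$ on $X$.

**Lemma 1.** *If $f$ is subharmonic, then $\hat f$ is psh. If $f$ is smooth and $dd^cf>0$, then $\hat f$ is strictly psh.*

*Proof.* The map $\pi:S^d\to X$ is a local biholomorphism off $\Delta$, and a continuous function that is psh off a complex hypersurface is psh. This gives the first claim. For the second, let $w$ be local coordinates at a point of $X$. For small $\delta>0$, the function $\sum f(z_i)-\delta|w\circ\pi|^2$ is psh near the finitely many preimages of that point. So $\hat f-\delta|w|^2$ is psh near the point. ∎

Solve $dd^cr=\eta$ with $r|_{\partial\Sigma}=0$. Then $-1/r$ is a positive exhausting potential on $S$. By Lemma 1 and (R), $X$ has an exhausting potential $E$. Fix it, and let $\mathcal P$ be the convex set of potentials equal to $E$ outside a compact set.

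**Lemma 2.** *Given a potential $\Phi$ and a compact set $C\subset X$, some element of $\mathcal P$ equals $\epsilon\Phi+c$ on $C$, for constants $\epsilon>0$ and $c$.*

*Proof.* Choose $c$ with $E<c-1$ on $C$. Choose $\epsilon$ with $|\epsilon\Phi|<1$ on $\{E\le c+2\}$. On this set, $\max(\epsilon\Phi+c,E)$ equals $\epsilon\Phi+c$ near $C$ and equals $E$ where $E\ge c+1$. Extend it by $E$. Smooth it by (R) with $A=C\cup\{c+2\le E\le c+3\}$, and use $E$ itself on $\{E\ge c+3\}$. ∎

**Lemma 3.** *Let $N\subset S$ be a compact subsurface with $H_1(N)\to H_1(\Sigma)$ injective. Let $K$ be a union of components of $\mathrm{Sym}^d(N)$, and let $\psi$ be smooth and strictly psh near $K$. Then some potential on $X$ equals $\psi$ on $K$.*

*Proof.* Setting $\psi=E$ near the other components, we may assume $K=\mathrm{Sym}^d(N)$. Since $H_2(\Sigma,N)=0$, every component of $\Sigma\setminus N$ meets $\partial\Sigma$. Let $h$ be continuous, equal to $0$ on $N$ and $1$ on $\partial\Sigma$, and harmonic in between. By the maximum principle $h>0$ off $N$, so $h$ is subharmonic on $S$. Thus $\hat h$ is psh, nonnegative, and zero exactly on $K$.

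Let $U$ be an open neighbourhood of $K$ with compact closure in the domain of $\psi$. Put $G=E-a+b\hat h$. Choose $a$ so that $G<\psi$ on $K$, and then $b>0$ so that $G>\psi$ on $\partial U$. The function equal to $\max(\psi,G)$ on $U$ and to $G$ elsewhere is continuous, strictly psh, and equal to $\psi$ near $K$. Apply (R). ∎

**Definition.** A closed submanifold $L\subset X$ of real dimension $d$ is *critical* if some potential $\Phi$ on $X$ has $d\Phi=0$ at every point of $L$.

Such an $L$ is $\Phi$-exact, and by Lemma 2 we may take $\Phi\in\mathcal P$.

*Every Heegaard torus $T_\alpha$ is critical.* Indeed, let $f$ be the square of a defining function for the curves $\alpha$. Then $dd^cf>0$ on thin annuli $N_i$ around the $\alpha_i$. Apply Lemma 3 with $N=\bigcup N_i$, $K=\prod N_i$ and $\psi=\hat f$. The same argument in $\mathrm{Sym}^1(S)$ shows that $\bigcup\alpha_i$ is critical in $S$.

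**Moser's map.** For $\Phi\in\mathcal P$, put $\lambda_\tau=d^c((1-\tau)\Phi+\tau E)$. Each $d\lambda_\tau$ is symplectic. Define a compactly supported vector field $Y_\tau$ by $\iota_{Y_\tau}d\lambda_\tau=d^c(\Phi-E)$, and let $m^\Phi_\tau$ be its flow. By Cartan's formula, $\frac{d}{d\tau}(m^\Phi_\tau)^*\lambda_\tau$ is exact. So $m^\Phi=m^\Phi_1$ satisfies
$$(m^\Phi)^*d^cE=d^c\Phi+\text{an exact form}.\tag{1}$$
In particular $m^\Phi$ takes $\Phi$-exact submanifolds to $E$-exact ones. It depends smoothly on $\Phi$.

## 3. The isotopy principle

**Lemma 4.** *Let $H$ be admissible and let $J_s$ be a perturbation. There is $\Psi\in\mathcal P$ such that $T_\alpha$ and $T_\beta$ are $\Psi$-exact and $dd^c\Psi$ tames $J_s$. Hence $CF(H)$ is the Floer complex of (F).*

*Proof.* Choose a compact set $C\subset X\setminus(\Delta\cup\bigcup V_{z_i})$ whose interior contains both tori and the support of $J_s-J$. Choose discs around the $z_i$, inside their regions, so small that no divisor in $C$ meets them.

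The real span of the periodic domains is a rational subspace, so by admissibility it contains no nonzero nonnegative vector. By separation of convex sets, it is orthogonal to a vector $(a_i)$ with all $a_i>0$. Scale this vector up, and enlarge $\eta$ inside the discs to an area form $\eta'$ giving the $i$-th region area $a_i$. Every periodic domain now has signed area zero.

Let $\lambda$ be a primitive of $\eta'$. Every homological relation among the curves is the boundary of a periodic domain. So by Stokes' theorem the periods of $\lambda$ on the curves define a linear function on their span in $H_1(\Sigma;\mathbb R)$. Subtracting a closed form from $\lambda$, we make all these periods zero. By (D), $\lambda^{0,1}=\bar\partial(f+i\varphi)$ for real functions $f,\varphi$ on $S$. That is, $\lambda=df+d^c\varphi$.

Now $d^c\hat\varphi$ is exact on both tori, and $dd^c\hat\varphi=\eta^{\times d}$ on $C$. Lemma 1, (R) and Lemma 2 give $\Psi\in\mathcal P$ equal to $\epsilon\hat\varphi+c$ on $C$. Its form tames $J_s$ in the interior of $C$ by hypothesis, and elsewhere because there $J_s=J$. ∎

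**Lemma 5.** *Every diagram becomes admissible after isotopies of $\alpha$ and of $\beta$.*

*Proof.* Apply Section 2 to $\mathrm{Sym}^1(S)=S$. Both $\bigcup\alpha_i$ and $\bigcup\beta_i$ are critical there, so Moser's maps isotope them to $E$-exact curves. Make them transverse by a small Hamiltonian isotopy. By Stokes' theorem every periodic domain has signed $dd^cE$-area zero. If it is nonzero, it therefore has coefficients of both signs. ∎

**Proposition 6.** *Let $H,H'$ be admissible diagrams on the same Riemann surface, with any perturbations. Suppose $T_\alpha$ is isotopic to $T_{\alpha'}$, and $T_\beta$ to $T_{\beta'}$, through critical tori. Then $SFH(H)\cong SFH(H')$, with sign data and path classes carried along the isotopies.*

*Proof.* Let $\Psi,\Psi'\in\mathcal P$ be given by Lemma 4. Write the first isotopy as $L_t=k_t(T_\alpha)$, where $k_t$ is a compactly supported ambient isotopy.

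Suppose $\Phi\in\mathcal P$ has $d\Phi=0$ along $L_{t_0}$. Then $\Phi\circ k_{t_0}\circ k_t^{-1}$ has vanishing differential along $L_t$. It lies in $\mathcal P$ for $t$ near $t_0$, since strict plurisubharmonicity is $C^2$-open on compact sets. Both properties are preserved by convex combinations. So a finite partition of unity in $t$ gives a smooth family $\Phi_t\in\mathcal P$ such that $L_t$ is $\Phi_t$-exact.

Exactness is linear in the potential. We may therefore prepend the segment from $\Psi$ to $\Phi_0$ and append the segment from $\Phi_1$ to $\Psi'$, holding the torus fixed on each.

By (1), $m^{\Phi_t}(L_t)$ is an isotopy of $E$-exact tori from $m^\Psi T_\alpha$ to $m^{\Psi'}T_{\alpha'}$. Do the same for $\beta$, with its own family of potentials. Then (1) and (F) give
$$SFH(H)=HF(m^\Psi T_\alpha,m^\Psi T_\beta)\cong HF(m^{\Psi'}T_{\alpha'},m^{\Psi'}T_{\beta'})=SFH(H').$$
Replacing every $m$ by $m_\tau$ and letting $\tau$ go to $0$ deforms these isotopies to the given ones. So the two pairs of isotopies transport sign data and path classes in the same way. ∎

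All Heegaard tori are critical. Hence $SFH$ is independent of the perturbation, and is unchanged by arbitrary isotopies of the curves between admissible diagrams.

## 4. Handleslides

A *handleslide* replaces $\alpha_1$ by a curve $\alpha_1'$ such that $\alpha_1,\alpha_1',\alpha_2$ bound a pair of pants disjoint from the other $\alpha_i$.

**Proposition 7.** *Let $\alpha'$ be obtained from $\alpha$ by a handleslide. For a suitable $j$, the tori $T_\alpha$ and $T_{\alpha'}$ are isotopic through critical tori. The isotopy takes the translation invariant spin structure to the translation invariant one.*

*Proof.* **Coordinates.** Let $\epsilon>0$ be small. Identify a closed neighbourhood of the pair of pants, preserving orientation, with
$$Q=\{z\in\mathbb C:\ \epsilon^3\le|z|\le\epsilon^{-3},\ |z-1|\ge\epsilon^3\},$$
so that
$$\alpha_2=\{|z|=\epsilon\},\qquad \alpha_1=\{|z-1|=\epsilon\},\qquad \alpha_1'=\{|z|=1/\epsilon\}.$$
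Choose $j$ to be the standard structure near $Q$.

A monic quadratic is determined by its values at $0$ and $1$. So
$$\{z,z'\}\mapsto (w_1,w_2)=\big(zz',\,(1-z)(1-z')\big)$$
is a biholomorphism $\mathrm{Sym}^2(\mathbb C\setminus\{0,1\})\to(\mathbb C^*)^2$. Write $\log w=x+iy$, with $x\in\mathbb R^2$ and $y\in(\mathbb R/2\pi\mathbb Z)^2$.

**Both tori are graphs.** Parametrize $\alpha_2\times\alpha_1$ by $z=\epsilon e^{i\theta_1}$ and $z'=1-\epsilon e^{i\theta_2}$. Then
$$w_1=\epsilon e^{i\theta_1}(1-\epsilon e^{i\theta_2}),\qquad w_2=\epsilon e^{i\theta_2}(1-\epsilon e^{i\theta_1}).$$
Parametrize $\alpha_2\times\alpha_1'$ by $z=-\epsilon e^{i(\theta_1-\theta_2)}$ and $z'=-\epsilon^{-1}e^{i\theta_2}$. Then
$$w_1=e^{i\theta_1},\qquad w_2=\epsilon^{-1}e^{i\theta_2}(1+\epsilon e^{-i\theta_2})(1+\epsilon e^{i(\theta_1-\theta_2)}).$$
In both cases $\theta\mapsto y$ is within $O(\epsilon)$ of the identity in $C^2$. So the two tori are graphs $x=g_0(y)$ and $x=g_1(y)$, where
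$$g_0=(\log\epsilon,\log\epsilon)+O(\epsilon),\qquad g_1=(0,-\log\epsilon)+O(\epsilon)\qquad\text{in }C^2.$$
Put $g_t=(1-t)g_0+tg_1$, and let $\Gamma_t$ be its graph.

**The graphs lie in the interior of $\mathrm{Sym}^2(Q)$.** On $\Gamma_t$ we have $\epsilon/2\le|w_k|\le2/\epsilon$. The points $z,z'$ are the roots of $\zeta^2+(w_2-w_1-1)\zeta+w_1$. Hence the four numbers $|z|,|z'|,|1-z|,|1-z'|$ are at most $5/\epsilon$. Since $|zz'|$ and $|(1-z)(1-z')|$ are at least $\epsilon/2$, all four are also at least $\epsilon^2/10$.

**The graphs are critical.** The function
$$\psi_t=|x-g_t(y)|^2$$
has vanishing differential along $\Gamma_t$. On $\mathrm{Sym}^2(Q)$ we have $|x-g_t(y)|=O(|\log\epsilon|)$, while the first and second derivatives of $g_t$ are $O(\epsilon)$. So the Hessian of $\psi_t$ differs from that of $|x|^2$ by $O(\epsilon|\log\epsilon|)$. In the holomorphic coordinates $x+iy$, the Levi matrix of $|x|^2$ is $\frac12I$. Thus, for small $\epsilon$, every $\psi_t$ is strictly psh near $\mathrm{Sym}^2(Q)$.

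Take $f$ and disjoint annuli $N_3,\dots,N_d$ as in Section 2, missing $Q$, and put $N=Q\cup N_3\cup\dots\cup N_d$. The curves $\alpha$ form a basis of $H_1(N)$, so $H_1(N)\to H_1(\Sigma)$ is injective. Apply Lemma 3 to
$$K=\mathrm{Sym}^2(Q)\times N_3\times\dots\times N_d,\qquad \psi=\psi_t+f(z_3)+\dots+f(z_d).$$
It shows that each torus $\Gamma_t\times\alpha_3\times\dots\times\alpha_d$ is critical in $X$.

Finally, the isotopy preserves the coordinate $y$. At each end $y$ is isotopic to $\theta$, which is an affine coordinate on the product of the two circles. So translation invariant spin structures correspond. ∎

## 5. Complex structures and stabilization

**Lemma 8.** *Let $S_0\subset S$ be an open set containing the curves and the interior regions. If $J_s=J$ outside a compact subset of $\mathrm{Sym}^d(S_0)$, then every strip lies in $\mathrm{Sym}^d(S_0)$.*

*Proof.* A point $z\in S\setminus S_0$ can be moved to $\partial\Sigma$ without crossing a curve. So every strip has intersection number zero with $V_z$. Near $V_z$ the strip is $J$-holomorphic, so each intersection would count positively. Hence there are none. ∎

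**Lemma 9.** *For admissible $H$, the group $SFH(H)$ is independent of $j$.*

*Proof.* The space of complex structures is connected, so it suffices to compare $j$ with all nearby $j'$. Let $\Sigma_0$ be $\Sigma$ minus a thin collar. For maps $e:\Sigma_0\to S$ of class $H^3$, consider the equation
$$de+j\circ de\circ j'=0.$$
When $j'=j$ the inclusion is a solution. The linearization there is $2\bar\partial$ on vector fields, which is onto by (D). By the implicit function theorem, for $j'$ near $j$ there is a holomorphic embedding $e:(\Sigma_0,j')\to(S,j)$ that is $C^1$-close to the inclusion. After shrinking $\Sigma_0$ slightly, $e$ extends to a diffeomorphism of $\Sigma$ isotopic to the identity.

Choose a perturbation for $(H,j')$ supported in $\mathrm{Sym}^d(\operatorname{int}\Sigma_0)$, and transport it by $e$. By Lemma 8, $e$ identifies $CF(\Sigma,\alpha,\beta;j')$ with $CF(\Sigma,e\alpha,e\beta;j)$. By Proposition 6 the latter has the same homology as $CF(\Sigma,\alpha,\beta;j)$. ∎

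A *boundary stabilization* joins a one-holed torus $T$ to $\Sigma$ by a band. It adds curves $\alpha_0,\beta_0\subset T$ that meet transversely in one point $q$. The interior regions do not change, so admissibility is preserved.

**Lemma 10.** *For suitable perturbations, $\mathbf x\mapsto\pm(\mathbf x+q)$ identifies the complexes before and after a boundary stabilization. The new tori may carry the product of the old sign datum with any sign datum on $(\alpha_0,\beta_0)$.*

*Proof.* Extend $j$ and $\eta$ over the new surface. The space of tame complex structures on a symplectic vector space is contractible. So there is a homotopy $J_s^\tau$ of tame structures from $J$ to $J_s$, stationary wherever $J_s=J$.

Let $\chi:T\to[0,1]$ be supported near $q$ and equal to $1$ on a smaller neighbourhood of $q$. At a point $(\mathbf z,z)\in X\times\operatorname{int}T$ use the structure $J_s^{\chi(z)}\oplus j$. Use the unperturbed structure on the rest of the new symmetric product.

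By Lemma 8 every strip lies in $X\times\operatorname{int}T$. Its projection to $T$ is holomorphic. This projection has degree zero over $T\setminus(\alpha_0\cup\beta_0)$, which is connected and meets $\partial T$. By the open mapping theorem it is the constant $q$.

So the strips are exactly the products $u\times q$, where $u$ is a strip for $H$. The linearized operator is the direct sum of that of $u$ and the invertible operator of the constant strip $q$. Thus regularity and indices are preserved, and signs agree by the product rule in (F). ∎

## 6. Heegaard moves

For a system $A$ of disjoint circles in $S$, let $\Sigma[A]$ be the surface obtained by surgery along $A$. Each circle leaves two discs in $\Sigma[A]$, its *scars*. Call two systems *equivalent* if they are related by isotopies and handleslides. We use two facts.

(a) The surface $\Sigma[A]$ has $|A|-\operatorname{rank}A$ closed components, where rank is taken in $H_1(\Sigma;\mathbb Q)$. Indeed, both numbers equal the rank of $H_2(\Sigma,A)$.

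(b) If circles $a,a'$ disjoint from a system $\kappa$ are isotopic in $\Sigma[\kappa]$, then $\kappa\cup a$ and $\kappa\cup a'$ are equivalent. Indeed, shrink the scars to points. A generic isotopy crosses them finitely often, and each crossing is a handleslide.

Call $A$ *spherical* if all closed components of $\Sigma[A]$ are spheres. A *basis* of $A$ is a maximal linearly independent subset.

**Lemma 11.** *Any two bases of a spherical system are equivalent.*

*Proof.* By the exchange property of bases, we may assume they are $\kappa\cup a$ and $\kappa\cup a'$ with $a\ne a'$. By (a), $\Sigma[\kappa\cup a\cup a']$ has exactly one closed component $Z$.

Again by (a), surgery on each further curve of $A$ adds a closed component. So whenever such a curve lies on a closed component, it separates it. Hence $Z$ is a connected sum of closed components of $\Sigma[A]$, and is a sphere.

Undoing the surgery on either $a$ or $a'$ leaves no closed component. So $Z$ contains exactly one scar of each. Therefore $a$ and $a'$ cobound an annulus in $\Sigma[\kappa]$, and (b) applies. ∎

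**Lemma 12.** *The manifold $(M,\gamma)$ has a diagram. Any two are related by ambient isotopies in $M$, equivalences of $\alpha$ or $\beta$, and boundary stabilizations and their inverses.*

*Proof.* View $M$ as a cobordism from $R_-$ to $R_+$. An ordered handle decomposition has a level $\Sigma$ between the 1-handles and the 2-handles. It carries the belt circles $A$ of the former and the attaching circles $B$ of the latter. Both systems are spherical, since $\Sigma[A]$ and $\Sigma[B]$ are $R_-$ and $R_+$ together with spheres.

Every component of $M$ meets both $R_-$ and $R_+$, so all 0-handles and 3-handles can be cancelled. Then $A$ and $B$ are independent by (a), and $|A|=|B|$ because $\chi(R_-)=\chi(R_+)$. This gives a diagram.

Now connect two diagrams by the moves of (C), and choose bases of $A$ and $B$ at each stage. By Lemma 11 the choices do not matter up to equivalence.

A slide of 1-handles, or the birth of a pair of indices $0$ and $1$, changes $A$ to a system $A'$ with one new curve. That curve is disjoint from $A$ and bounds a disc in $\Sigma[A]$. So $A\cup A'$ is spherical, and it has the same rank as $A$ and as $A'$. By Lemma 11, bases of $A$ and of $A'$ are equivalent. The dual moves are handled in the same way using $B$.

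The birth of a pair of indices $1$ and $2$ takes the connected sum of $\Sigma$ with a torus, and adds curves $\alpha_0,\beta_0$ to the bases. Moving the point of the sum across an $\alpha$-curve changes that curve by an isotopy in the surface surgered along $\alpha_0$. By (b) this is an equivalence, and the same holds for $\beta$. So we may move the point next to $\partial\Sigma$, where the move is a boundary stabilization. ∎

## 7. Proof of the theorem

Admissible diagrams exist by Lemmas 12 and 5. By Lemma 4 and (F), each gives a chain complex.

**Invariance of the group.** Define $SFH$ of an arbitrary diagram by isotoping it to an admissible one, carrying the sign datum along. By Proposition 6 and Lemma 9, the result is independent of the isotopy, the perturbation and $j$. It is unchanged by handleslides, by Propositions 7 and 6, and by boundary stabilizations, by Lemma 10. Lemma 12 now gives $SFH(H,\sigma)\cong SFH(H',\sigma')$.

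**Signs.** Every sign datum on a stabilized diagram is a product, so sign data can be transported through each move in both directions. Standard data can be kept standard throughout.

It remains to see that the orientations in a standard datum do not matter. Reversing both $T_\alpha$ and $\alpha_0$ leaves the oriented torus $T_\alpha\times\alpha_0$ unchanged. So Lemma 10 identifies the groups for the two orientations of $T_\alpha$ with one and the same group. The same holds for $T_\beta$.

**$\mathrm{Spin}^c$ structures.** We extend $\mathfrak s$ from generators to path classes. Let $p$ be a path in $X$ from $\mathbf x\in T_\alpha$ to $\mathbf y\in T_\beta$. Extend its $d$ strands by the flow lines of $v$ from the index one zeros to $\mathbf x$, and from $\mathbf y$ to the index two zeros. This gives a 1-chain $c(p)$ made of $d$ arcs. Make the arcs embedded and disjoint, and remove the zeros by altering $v$ near them. Call the result $\mathfrak s(p)$.

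By obstruction theory, the structures obtained from two such chains differ by the Poincaré dual of their difference [Tu; OS, §2.6]. So $\mathfrak s(p)$ depends only on the class of $p$. For the constant path at a generator $\mathbf x$ it is $\mathfrak s(\mathbf x)$. Hence the splitting in (F) gives the splitting over $\mathrm{Spin}^c(M,\gamma)$.

The structure obtained from a given chain is unchanged when $v$ is deformed with the same nondegenerate zeros. Using this, we check that each step preserves $\mathfrak s$.

- Under an ambient isotopy or an isotopy of curves, $v$ and $c(p)$ vary continuously. This also covers Lemma 9.
- For a handleslide, take $N$ as in Proposition 7. The part of $M$ below $N$, namely $N\times[0,\frac12]$ with the handles along $\alpha$, is a disjoint union of balls. The slide is a deformation of $v$ inside these balls, and the isotopy of tori drags the endpoint of $p$ inside $\mathrm{Sym}^d(N)$. So the old and new chains differ by a cycle in the balls, which is null-homologous.
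- For a stabilization, cancelling the two new zeros along the flow line through $q$ recovers $v$. So $\mathfrak s(\mathbf x+q)=\mathfrak s(\mathbf x)$.

Thus all the isomorphisms respect the splitting, and the theorem is proved. ∎

**Remark.** Every isomorphism above is a continuation map or an identification of complexes, so each also preserves relative Maslov gradings. Lemma 8 also gives invariance under product decompositions, since undoing one attaches a band to $\partial\Sigma$ and changes no strips.
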